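# A short proof of global well-posedness for the Vlasov–Poisson–Boltzmann system with soft potentials and in-flow data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Wang on the Vlasov–Poisson–Boltzmann system in a convex domain. Existence, uniqueness, positivity, decay and the $L^3_xL^{1+}_v$ bound are obtained for all $-3<\gamma<0$, with a smallness threshold independent of the time interval. The remaining conclusion, an $\alpha^\beta$-weighted $W^{1,p}$ bound, is false as printed for some $\gamma<-5/2$, and we give a counterexample. We prove that bound as printed when $\beta<3+\gamma$, and in all cases after changing the weight near $v=0$.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded convex $C^3$ domain with positive principal curvatures and outer normal $n$. Put $\gamma_\pm=\{x\in\partial\Omega,\ \pm n\cdot v>0\}$. For $-3<\gamma<0$ and $0<b_0(\theta)\le C|\cos\theta|$, let
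$$Q(F,H)=Q_+-Q_-=\iint|u-v|^\gamma b_0(\theta)\,[F(u')H(v')-F(u)H(v)]\,d\omega\,du .$$
Write $\mu=e^{-|v|^2/2}$, $w_a=e^{a|v|^2}$, $[v]=\min(1,|v|)$, $z=(x,v)$, $\nabla=\nabla_z$ and $D=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$. The system is
$$\begin{gathered}DF=Q(F,F),\qquad F(0)=F_0,\qquad F|_{\gamma_-}=G,\qquad E=\mathcal E[F]:=-\nabla_x\phi,\\ -\Delta\phi=\varrho-\tfrac1{|\Omega|}\textstyle\int_\Omega\varrho,\qquad \partial_n\phi=0,\qquad \varrho=\int(F-\mu)\,dv .\end{gathered}\tag{1}$$
When $\int_\Omega\varrho=0$, this is the system of [LW]. Set $F=\mu+\sqrt\mu f$ and $G=\mu+\sqrt\mu g$. A *solution* is a distributional solution with $f\in L^\infty$ and the prescribed traces.

As in [CKL], put $E(t)=e^t\mathcal E[F_0]$ for $t<0$. Let $Z=(X,V)(s;t,z)$ be the characteristics and $t_{\rm b}$ the backward exit time. Put $(x_{\rm b},v_{\rm b})=Z(t-t_{\rm b})$ and $\alpha_{\rm b}=|n(x_{\rm b})\cdot v_{\rm b}|$. The kinetic weight of [CKL, LW] is
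$$\alpha=\chi\alpha_{\rm b}+1-\chi,\qquad \chi=\tilde\chi\big((t-t_{\rm b}+\varepsilon)/\varepsilon\big),$$
where $\tilde\chi$ increases smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. It is constant along characteristics.

### Previous results

Guo [G10] introduced the $L^2$–$L^\infty$ method for the Boltzmann equation in bounded domains. Cao, Kim and Lee [CKL] constructed global solutions of the Vlasov–Poisson–Boltzmann system for hard spheres with diffuse reflection. Li and Wang [LW, Theorem 1.1] adapted their scheme to soft potentials with in-flow data. Their proof needs a smallness threshold that depends on the time interval. I know of no other proof of that theorem.

Deng and Duan [DD] proved exponential decay for soft potentials with in-flow data and no field. Chen and Jin [CJ] treat hard spheres with in-flow data and a confining external field.

### Statement

Fix $0<\vartheta<1/8$, $0<\rho<1$, positive numbers $\theta_0,\lambda_0,M$, and exponents
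$$p>3,\qquad 1-\tfrac2p<\beta<1-\tfrac1p,\qquad \beta+\tfrac1p<\tfrac1q<1 .$$
Let $w=w_{\vartheta(1+(1+t)^{-\theta_0})}$. The hypotheses are:

* **(H1)** $F_0\ge0$, $G\ge0$, $f_0=g(0)$ on $\gamma_-$, and $\iint f_0\sqrt\mu=0$.
* **(H2)** $\mathfrak m:=\|w_{2\vartheta}f_0\|_\infty+\sup_{s\ge0}e^{\lambda_0s^\rho}\|wg(s)\|_\infty\le2\varepsilon$.
* **(H3)** $\|w_\vartheta\alpha(0)^\beta\nabla f_0\|_p\le M$ and $\sup_{t\ge0}\int_t^{t+1}\|w_\vartheta\nabla_{t,x,v}g\|_\infty^p\le M$.
* **(Z$_T$)** On any interval $[0,T']\subset[0,T]$ on which a solution exists, it has zero flux: $\int f\sqrt\mu\,n\cdot v\,dv=0$ on $\partial\Omega$.

**Theorem 1.** *There are $\varepsilon_0,C,c>0$ and $\lambda\in(0,\lambda_0)$, independent of $T$, with the following property. If $0<\varepsilon\le\varepsilon_0$ and (H1)–(H3), (Z$_T$) hold, then (1) has exactly one solution on $[0,T]$. It satisfies $F\ge0$, $\int_\Omega\varrho=0$, and*
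$$\|wf(t)\|_\infty\le C\mathfrak m\,e^{-\lambda t^\rho},\tag{2}$$
$$\|w_{\vartheta/4}\nabla f(t)\|_{L^p_xL^q_v}\le Ce^{Ct},\tag{3}$$
$$\|w_{\vartheta/4}([v]^4\alpha)^\beta\nabla f(t)\|_p\le Ce^{Ct},\tag{4}$$
$$\|w_{\vartheta/4}\,\alpha^\beta\nabla f(t)\|_p\le Ce^{Ct}\quad\text{if }\beta<3+\gamma.\tag{5}$$
*Without (Z$_T$), everything except (2) and $\int_\Omega\varrho=0$ holds for $T\le c\log(1/\varepsilon)$.*

To recover the notation of [LW], take $\vartheta_1=\vartheta/8$, $\vartheta_2=\vartheta/16$ and $1+\delta=q$. On $[0,T]$ we have $e^{Ct}\le e^{C_Tt^\rho}$. This is their growth bound, whose constant also depends on $T$ [LW, Remark 3.2].

Theorem 1 allows more exponents than their range $3<p<6$, $\beta<2/3$. It needs neither small derivatives nor $\nabla_vf_0\in L^3$. Uniqueness holds among all bounded solutions.

### Differences from the printed statement

1. *Tacit hypotheses.* The conditions $G\ge0$ and $\iint f_0\sqrt\mu=0$ are not printed in [LW]. They are necessary for $F\ge0$ and for their Neumann problem to be solvable.
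2. *The flux condition.* The second compatibility condition in [LW] involves the unknown $f$. Hypothesis (Z$_T$) is that condition, phrased so that it does not presuppose existence.
3. *Time regularity of $g$.* A bound on $\partial_tg$ is missing from their theorem but is assumed in their gradient estimate [LW, (3.4)]. The conclusion forces some such regularity. Near $\gamma_-$, the gradient bound and the equation give $f\in W^{1,p}_{t,x,v}$, so the trace $g$ cannot jump in $t$.
4. *Very soft potentials.* [LW] asserts (5) without the condition $\beta<3+\gamma$, which is automatic in their range when $\gamma\ge-7/3$. **The unrestricted assertion is false:** the appendix disproves it when $\gamma\le-2-3/p$. Estimate (4) is a replacement valid for every $\gamma$. I do not decide whether the factor $[v]^4$ can be dropped when $1-3/p<3+\gamma\le\beta$.

### What makes the proof shorter

* We differentiate $F$ instead of $f$. Since $Q$ commutes with translations, one convolution bound handles every collision term.
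* A new weight $\mathfrak b$ is Lipschitz in $v$, which tames the soft singularity. No kernel splitting is needed, nor the integrability theorem for $\alpha$ from [CKL].
* Estimate (3) follows from Hölder's inequality, with no separate evolution estimate.
* A logarithmic elliptic bound makes the decay rate $(1+t)^{-1}$ sufficient to offset exponential growth of the gradient. We therefore solve a truncated system for all time at once and then show that the truncation is inactive.

## 2. Tools

We use three standard facts, and no result of [LW] or [CKL].

**(T) Transport.** Suppose $E\in L^\infty_tW^{1,r}_x$ for all $r<\infty$, $u$ is bounded, and $Du\in L^q$ on bounded velocity sets. Then $u$ has traces, and Green's formula holds for $C^1$ functions of $u$ [M]. If $E$ is Lipschitz in $x$, integration along characteristics solves the in-flow problem. The flow then preserves $dz$ and carries the boundary measure $|n\cdot v|\,dt\,dS\,dv$ to $dz$.

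**(N) Neumann problem** [ADN; GT, §6.7]. With $\int\phi=0$, we have $\|\phi\|_{W^{2,r}}\le C_r\|\varrho\|_r$ for $1<r<\infty$. For $x\in\bar\Omega$, $R\le1$, $0<a<1$ and $B=\Omega\cap B(x,R)$,
$$|\nabla^2\phi(x)|\le C\big(R^{-2}\operatorname{osc}_B\phi+\sup\nolimits_B|\Delta\phi|+R^a[\Delta\phi]_{C^a(B)}\big).$$

**(C) Coercivity** [G03]. The operator $Lf=-\mu^{-1/2}\{Q(\mu,\sqrt\mu f)+Q(\sqrt\mu f,\mu)\}$ is symmetric, and $(Lf,f)\ge c\|\nu^{1/2}(f-Pf)\|_2^2$. Here $\nu=Q_-(\mu,1)\approx\langle v\rangle^\gamma$, and $P$ projects onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$.

Put $k_s(y)=|y|^{s-3}e^{-c|y|^2}$ with $c$ small, $\sigma=\min(3+\gamma,1)$, and $k=k_\sigma\in L^1$. Convolutions are in $v$.

**Lemma 2.** *For $0<a<a'$,*
$$w_a\big(|Q_+(F,H)|+|Q_+(H,F)|+|Q_-(H,F)|\big)\le C\|w_{a'}F\|_\infty\;k*(w_a|H|).$$
*Also $|Q_-(F,H)|\le C\|w_aF\|_\infty|H|$ and $\|w_aQ(F,H)\|_\infty\le C\|w_aF\|_\infty\|w_aH\|_\infty$.*

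*Proof.* The last two bounds follow from $w_a(v)=w_a(u')w_a(v')/w_a(u)$ and $\gamma>-3$.

Write $u-v=y+\zeta$ with $y\parallel\omega$ and $\zeta\perp\omega$. Then $v'=v+y$, $u'=v+\zeta$, $u-u'=y$ and $du\,d\omega=2|y|^{-2}d\zeta\,dy$ (Carleman's variables). In $Q_+(F,H)$ the weights leave a factor
$$e^{-a|u|^2-(a'-a)|u'|^2}\le e^{-2c|y|^2-c|v+\zeta|^2}.$$
So $(w_a|H|)(v+y)$ is integrated against at most
$$C|y|^{-1}e^{-2c|y|^2}\int_{y^\perp}|y+\zeta|^{\gamma-1}e^{-c|v+\zeta|^2}d\zeta\le Ck(y),$$
where we used $r^{\gamma-1}\le1+r^{\sigma-4}$.

Exchanging $y$ and $\zeta$ preserves $|\cos\theta|\,d\omega$, which gives the bound for $Q_+(H,F)$. For $Q_-(H,F)$ use $e^{-(a'-a)|v|^2-a|u|^2}\le e^{-2c|u-v|^2}$. ∎

In particular $L$ is bounded on $L^2$, so $\|Lf\|_2^2\le C(Lf,f)$. The next lemma is of Beale–Kato–Majda type [BKM].

**Lemma 3.** *For $0<r\le\frac12$ and $|x-x'|\le r$,*
$$\|\nabla^2\phi\|_\infty\le C\|\varrho\|_\infty\log\tfrac1r+Cr^a[\varrho]_{C^a},\qquad|\nabla\phi(x)-\nabla\phi(x')|\le C\|\varrho\|_\infty\,r\log\tfrac1r .$$

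*Proof.* Split $\varrho$ smoothly into a piece supported in $B(x,4r)$ and $O(\log\frac1r)$ pieces supported in annuli $2R\le|\cdot-x|\le8R$, where $R=2^jr$.

The potential of a piece at scale $R$ has $H^2$ norm, and hence $C^{1/2}$ norm, at most $CR^{3/2}\|\varrho\|_\infty$. Its oscillation on balls of radius $R$ is thus at most $CR^2\|\varrho\|_\infty$. By (N), each annular piece contributes at most $C\|\varrho\|_\infty$ to $|\nabla^2\phi|$ on $B(x,r)$. The inner piece contributes at most $C(\|\varrho\|_\infty+r^a[\varrho]_{C^a})$ at $x$.

For the second bound, the $W^{2,4}$ estimate shows that the gradient of the inner potential has $C^{1/4}$ norm at most $Cr^{3/4}\|\varrho\|_\infty$. ∎

Call a measurable field $E$ on $\mathbb R\times\bar\Omega$ *admissible* if $|E|\le1$, $\operatorname{Lip}_xE\le1$ and $E\cdot n=0$ on $\partial\Omega$. Extend it to $\mathbb R^3$ by nearest-point projection onto $\bar\Omega$. Then $Z(s;t,\cdot)$ is $e^{|t-s|}$-Lipschitz. If $\operatorname{Lip}_xE\le\Lambda$ on $[t-h,t]$ and $\Lambda h^2\le1$, Gronwall's lemma gives
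$$|X(t-h;t,x,v)-X(t-h;t,x,u)+h(v-u)|\le\tfrac12\Lambda h^3|v-u|.\tag{6}$$

**Lemma 4.** *If $|E|\le1$ and $X$ stays in $\bar\Omega$ on $[s,t]$, then for some $\nu_0>0$,*
$$\max_{[s,t]}|V|\le C\Big(1+\frac1{t-s}\Big),\qquad\big||V(t)|^2-|V(s)|^2\big|\le C,\qquad e^{-\int_s^t\nu(V)}\le Ce^{-\nu_0(t-s)}.$$

*Proof.* Let $m=\max|V|$. Within time $m/2$ of the maximum, the component of $V$ in one fixed direction is at least $m/2$. Hence $\frac m2\min(t-s,\frac m2)\le\operatorname{diam}\Omega$. So $m\le C$ or $m(t-s)\le C$, and all three bounds follow. ∎

Thus Gaussian weights change by a bounded factor along trajectories in $\bar\Omega$, and $\alpha\le C\langle v\rangle$. We use this without comment.

## 3. A weight that is Lipschitz in velocity

Let $\xi$ be the signed distance to $\partial\Omega$, negative inside. For some small $r_0$, it is $C^2$ on $\{|\xi|\le2r_0\}$, and there
$$c\big(|V|^2-(\nabla\xi\cdot V)^2\big)\le\nabla^2\xi(V,V)\le C|V|^2.\tag{7}$$
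Along a curve $X$ with velocity $V$, write $y(s)=\xi(X(s))$. For an admissible field define
$$\mathfrak b(t,x,v)=\min\Big\{1,\ \inf_{0<h\le1}\ \frac1h\max_{t-h\le s\le t}|y(s)|\Big\}.$$

Along characteristics we have, in distributions,
$$y''\ge-|y|.\tag{8}$$
To see this, let $x_0\in\partial\Omega$ be nearest to $X(s_0)$. By convexity $y(s)\ge n(x_0)\cdot(X(s)-x_0)$, with equality at $s_0$. Also $|n(x_0)\cdot E(s,X(s))|\le|X(s)-x_0|$. So second difference quotients of $y$ at $s_0$ are at least $-|y(s_0)|-o(1)$, locally uniformly.

The next lemma bounds the classical kinetic distance of [G10, GKTT].

**Lemma 5.** *Let a curve end at $(X,V)(t)=(x,v)$. Suppose that $|X''|\le1$, $|y|\le rh$ and $|\nabla\xi(X)\cdot X''|\le r$ on $[t-h,t]$, where $h\le1$ and $r\le r_0$. Then*
$$|\nabla\xi(x)\cdot v|+|v||\xi(x)|^{1/2}\le Cr/[v].$$

*Proof.* Fix a small $c_1$ and decrease $r_0$ so that $r_0<c_1$. If $r\ge c_1[v]^2$, then $|v|<1$ and the claim is trivial.

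Otherwise replace $h$ by $\min(h,[v]/2)$. Then $|V|\approx|v|$ and $|y|\le r_1h$, where $r_1=2r/[v]\le2c_1[v]$. Since $y''=\nabla^2\xi(V,V)+O(r)\ge-r$, we have $|y'|\le Cr_1$ on the middle third of the interval. There (7) gives $y''\ge c|v|^2$, so $h|v|^2\le Cr_1$.

Since $|y''|\le C|v|^2$ throughout, $|y'(t)|\le Cr_1$. Finally $|y(t)|\le r_1h\le Cr_1^2/|v|^2$. ∎

**Lemma 6.** *Let $E$ be admissible and $x\in\bar\Omega$.*

(a) *If $X$ stays in $\bar\Omega$ on $[s,t]$, then $\mathfrak b(t,Z(t))\le8^{1+t-s}\,\mathfrak b(s,Z(s))$.*

(b) *$\min(1,|\xi(x)|)\le\mathfrak b\le8^{1+t_{\rm b}}\alpha_{\rm b}$. Hence $\alpha_{\rm b}>0$ for $x\in\Omega$, and $\mathfrak b\le Ce^{Ct}\alpha$ for $t\ge0$.*

(c) *$|\mathfrak b(t,x,v)-\mathfrak b(t,x,u)|\le2|v-u|$.*

(d) *There is a direction $e=e(x)$ such that, for $r\le r_0$, the set $\{v:\mathfrak b<r\}$ meets each line parallel to $e$ in length at most $Cr\log\frac1r$.*

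(e) *$[v]^4\alpha\le C\langle v\rangle(1+1/t)\,\mathfrak b$ for $t>0$ and $x\in\Omega$.*

*Proof.* (a) It suffices to obtain the factor $8$ when $t-s\le1$. Suppose $|y|\le rh$ on $[s-h,s]$, and put $d=-y$. By (8), $d'(s+)\le3r$. On $[s,t]$ we have $d\ge0$ and $d''\le d$. Therefore
$$d(s+\tau)\le rh\cosh\tau+3r\sinh\tau\le4r(h+\tau).$$
Use the window $\min(1,h+t-s)$ in the definition of $\mathfrak b(t,Z(t))$.

(b) The lower bound is immediate. Letting $h\to0$ gives $\mathfrak b\le|n\cdot v|$ on $\partial\Omega$, and (a) gives the upper bound. Finally $\alpha\ge\min(1,\alpha_{\rm b})$, and $\alpha=1$ when $t_{\rm b}\ge t+1$.

(c) This follows from (6), because $\xi$ is $1$-Lipschitz.

(d) The set is empty unless $|\xi(x)|<r_0$. In that case take $e=\nabla\xi(x)$. Suppose $|y|\le rh$ on $[t-h,t]$, and note that $|\nabla\xi(X)\cdot E|\le|y|$ there.

If $|v|\ge1$, Lemma 5 gives $|e\cdot v|\le Cr$. The same holds if $|v|\le1$ and $h\le r$, since then $|y''|\le C$.

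Now let $|v|\le1$ and $h>r$. Fix a small $h_0$ and let $h'$ be the largest dyadic number not exceeding $\min(h,h_0)$. There are $O(\log\frac1r)$ possible values of $h'$, and $|y(t-h')|/h'\le Cr$. By (6), the function $v\mapsto y(t-h')/h'$ has slope $-1+O(h_0)\le-\frac12$ in the direction $e$ on $\{|v|\le1\}$. So each $h'$ contributes length at most $Cr$.

(e) The claim is trivial if $\mathfrak b\ge c_0[v]^4$. Otherwise Lemma 5 gives $|y'(t)|\le r_1$ and $|y(t)|\le r_1^2/|v|^2$, where $r_1=C\mathfrak b/[v]\le Cc_0[v]^3$.

By (7), $y''\approx|v|^2$ on $[t-[v]/2,t]$ as long as $|y|+|y'|^2\le c[v]^2$. Fix $K$ large and then $c_0$ small. This condition persists on $[t-Kr_1/|v|^2,t]$, because the upper bound on $y''$ keeps $|y'|\le C_Kr_1$ and $|y|\le C_Kr_1^2/|v|^2$. The lower bound on $y''$ makes $y$ positive at the left endpoint.

Hence $t_{\rm b}+\alpha_{\rm b}\le C\mathfrak b/[v]^3$. Conclude with $\alpha\le\alpha_{\rm b}+\mathbf 1_{t_{\rm b}>t}\le\alpha_{\rm b}+t_{\rm b}/t$. ∎

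By (d), uniformly in $(t,x)$,
$$\int\mathfrak b^{-\kappa}e^{-c|v|^2}dv\le C\qquad(0\le\kappa<1).\tag{9}$$

**Lemma 7.** *Let $0\le s\le\beta<1-1/p$ and $s<\sigma$. Uniformly in $(t,x)$,*
$$\|\mathfrak b^{\beta-s}\,k*H\|_{L^p_v}\le C\|\mathfrak b^\beta H\|_{L^p_v}.$$

*Proof.* We may take $H\ge0$. By (c), $\mathfrak b(v)\le3\max(\mathfrak b(u),|u-v|)$. Treating the two cases separately gives
$$\mathfrak b^{\beta-s}\,k*H\le C\,k_{\sigma-s}*(\mathfrak b^\beta H)+C\,k_a*H,\qquad a=\sigma+\beta-s\in(\beta,2).$$
Both kernels are integrable. It remains to bound $k_a*H$ for $H$ supported in $\{\mathfrak b<r_0\}$.

Write $v=(v_1,v_\perp)$ with $v_1$ along $e$. Choose $\beta<\tau<\min(a,1-1/p)$ and put $1/p_1=1/p+\tau$. By (d) and Hölder's inequality,
$$\|H(\cdot,v_\perp)\|_{p_1}\le C\|\mathfrak b^\beta H(\cdot,v_\perp)\|_p .$$
Moreover $\|k_a(\cdot,y_\perp)\|_{1/(1-\tau)}\le C|y_\perp|^{a-\tau-2}e^{-c|y_\perp|^2}$, which lies in $L^1(\mathbb R^2)$. Apply Young's inequality in $v_1$ and then in $v_\perp$. ∎

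The field for negative times is fixed by the data, so we must check that it is admissible.

**Lemma 8.** *Under (H2) and (H3), $\|\mathcal E[F_0]\|_{W^{1,\infty}}\le C\varepsilon\log(1/\varepsilon)$ for small $\varepsilon$.*

*Proof.* Suppose $\alpha(0,x,v)<r$ with $r$ small, and put $\Lambda=\log\frac1r$. Then $t_{\rm b}<1$ and $\alpha_{\rm b}<r$. The second bound in Lemma 3 gives $|E(s,x')-E(s,x'')|\le\Lambda(|x'-x''|+r)$ for $s\le0$.

As in (8), $d=-y$ satisfies $d''\le\Lambda(d+r)$ on $[-t_{\rm b},0]$. It starts from $d=0$, $d'<r$, so $d+r\le re^{\sqrt\Lambda}$. Lemma 5 therefore applies with $h=t_{\rm b}$ and with $2\Lambda re^{\sqrt\Lambda}$ in place of $r$. It gives $[v]\,|\nabla\xi(x)\cdot v|\le C_\kappa r^\kappa$ for every $\kappa<1$.

Since $\beta p'<1$, it follows that $\int\alpha(0)^{-\beta p'}\sqrt\mu\,dv\le C$. Hölder's inequality gives $\|\varrho(0)\|_{W^{1,p}}\le C$. Apply Morrey's inequality and Lemma 3 with $a=1-3/p$ and $r^a=\varepsilon$. ∎

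From now on, all admissible fields equal $e^t\mathcal E[F_0]$ for $t<0$.

## 4. Regularity in a given field

For $0<\delta<1$ put $m_\delta=\delta(1+t)^{-1}\sqrt\mu/w$. Let $\bar F$ be the point of the interval $[(\mu-m_\delta)_+,\ \mu+m_\delta]$ nearest to $F$. The map $F\mapsto\bar F$ is $1$-Lipschitz, and $0\le\bar F\le2/w_{1/4+\vartheta}$. Consider
$$DF=S:=Q(\bar F,\bar F),\qquad F(0)=F_0,\qquad F|_{\gamma_-}=G.\tag{10}$$

Put $W=w_{1/4+\vartheta/2}$ and $U=W|\nabla F|+w_{-\vartheta/4}$, so that $W|\nabla\bar F|\le CU$. Let $t_-=(t-t_{\rm b})_+$ and $\ell(s)=1+\|w_\vartheta\nabla_{t,x,v}g(s)\|_\infty$. Define
$$A=\begin{cases}U(0,Z(0)),&t_{\rm b}>t,\\ \ell(t_-)\langle v_{\rm b}\rangle w_{-\vartheta/4}(v_{\rm b})/\alpha_{\rm b},&t_{\rm b}\le t,\end{cases}\qquad\mathcal R=\int_{t_-}^t(k*U)(s,Z(s))\,ds .$$
By (H3), (T) and the invariance of $\alpha$,
$$\|\alpha^\beta A(t)\|_p^p\le C+C\int_0^t\ell^p\,ds\int_{\gamma_-}|n\cdot v|^{(\beta-1)p+1}e^{-c|v|^2}dS\,dv\le C(1+t).\tag{11}$$
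The last integral converges because $\beta>1-2/p$.

**Proposition 9.** *For each admissible $E$, problem (10) has a global solution. With constants independent of $E$ and $\delta$, and for $s$ as in Lemma 7,*
$$\|\mathfrak b^\beta U\|_p+\|w_{-\vartheta/4}U\|_{L^p_xL^q_v}\le Ce^{Ct},\qquad U\le Ce^{Ct}(A+\mathcal R),\qquad\|\mathfrak b^{\beta-s}\mathcal R\|_p\le Cte^{Ct}.$$

*Proof.* Start from $F^0=\mu$, put $S^j=Q(\bar F^j,\bar F^j)$, and iterate
$$F^{j+1}(t,z)=\mathbf 1_{t_{\rm b}>t}F_0(Z(0))+\mathbf 1_{t_{\rm b}\le t}\,G(t_-,x_{\rm b},v_{\rm b})+\int_{t_-}^tS^j(s,Z(s))\,ds.\tag{12}$$
By Lemma 2, the map $F\mapsto S$ is bounded and globally Lipschitz in the norm $\|w_{1/4+\vartheta}\,\cdot\|_\infty$. So the iterates converge in this norm, locally uniformly in $t$.

Since $\alpha_{\rm b}>0$, the exit time is locally Lipschitz where it is finite. Differentiating $\xi(X(t-t_{\rm b}))=0$ gives
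$$\nabla(t-t_{\rm b})=n(x_{\rm b})\cdot(\nabla X)(t-t_{\rm b})/\alpha_{\rm b}.\tag{13}$$
The first two terms of (12) have matching traces on $\{t_{\rm b}=t\}$, by (H1). The gradient of the third is at most
$$|\nabla t_-|\sup|S^j|+\int_{t_-}^t e^{t-s}|\nabla S^j|(s,Z(s))\,ds,$$
with the supremum taken near the entry point. This is clear for smooth $S^j$ and follows in general by mollification.

Translation invariance gives $\nabla S^j=Q(\nabla\bar F^j,\bar F^j)+Q(\bar F^j,\nabla\bar F^j)$. By Lemma 2, $W|\nabla S^j|\le C(U^j+k*U^j)$. Altogether $F^{j+1}(t)\in W^{1,1}_{\rm loc}$, and
$$U^{j+1}\le Ce^tA+C\int_{t_-}^te^{t-s}(U^j+k*U^j)(s,Z(s))\,ds.\tag{14}$$

Multiply by $\mathfrak b^\beta$, and use Lemma 6(a),(b), estimate (11), and Lemma 7 with $s=0$. The norms $N_j=\|\mathfrak b^\beta U^j\|_p$ then satisfy
$$N_{j+1}(t)\le C_1e^{C_1t}+C_1\int_0^te^{C_1(t-s)}N_j(s)\,ds .$$
Taking $C_1\ge\sup N_0$, induction gives $N_j\le2C_1e^{3C_1t}$. This bound passes to the limit by weak lower semicontinuity. The $L^p_xL^q_v$ bound follows from Hölder's inequality and (9), since $\beta<1/q-1/p$.

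The limit satisfies (12), and hence (14), without superscripts. Gronwall's lemma along almost every trajectory gives $U\le Ce^{Ct}(A+\mathcal R)$. The bound on $\mathcal R$ follows from Lemmas 6(a) and 7. ∎

## 5. The self-consistent field

**Stability.** We use the $L^{1+}$ argument of [CKL], with a decreasing Gaussian weight as in [DYZ].

Let $F$ be as in Proposition 9. Let $F'$ solve $D'F'=S'$ for a field $E'$ as in (T), with $|F'|+|S'|\le C\sqrt\mu$ on $[0,T]$. Put $a=1/(8+8t)$ and $u=w_a(F'-F)$. Then
$$D'u=(\dot a|v|^2+2aE'\cdot v)\,u+w_a(S'-S)-w_a(E'-E)\cdot\nabla_vF .$$
The coefficient of $u$ is at most $C_T$. The last term has $L^q$ norm at most $\|E'-E\|_{3q/(3-q)}\|w_a\nabla_vF\|_{L^3_xL^q_v}$. By Sobolev's inequality and (T), with boundary norms taken in $|n\cdot v|\,dS\,dv$,
$$\frac d{dt}\|u\|_q^q+\|u\|_{L^q(\gamma_+)}^q\le\|u\|_{L^q(\gamma_-)}^q+C_T\|u\|_q^{q-1}\big(\|u\|_q+\|w_a(S'-S)\|_q+\|E'-E\|_{W^{1,q}}\big).\tag{15}$$
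For $F_1,F_2=O(\sqrt\mu)$, Lemma 2 and (N) give
$$\|w_a(Q(F_1,F_1)-Q(F_2,F_2))\|_q+\|\mathcal E[F_1]-\mathcal E[F_2]\|_{W^{1,q}}\le C_T\|w_a(F_1-F_2)\|_q.\tag{16}$$

**The fixed point.** Given an admissible $E$, solve (10) and set $\Phi(E)=\mathcal E[\bar F]$ for $t\ge0$. The density $\bar\varrho=\int(\bar F-\mu)\,dv$ satisfies
$$\|\bar\varrho\|_\infty\le C\delta/(1+t),\qquad[\bar\varrho]_{C^{1-3/p}}\le Ce^{C_2t}.$$
The second bound comes from Proposition 9 and Morrey's inequality. Apply Lemma 3 with $r^{1-3/p}=\delta e^{-C_2t}$. For small $\delta$ and all $t\ge0$,
$$\|\Phi(E)(t)\|_{W^{1,\infty}}\le C\delta\,\frac{t+\log(1/\delta)}{1+t}+C\delta\le\sqrt\delta.\tag{17}$$
So $\Phi(E)$ is admissible.

Iterate $E_{j+1}=\Phi(E_j)$, starting from the field that vanishes for $t\ge0$. Let $F_{(j)}$ be the corresponding solutions of (10). By (15) and (16), the differences $u_j=\|w_a(F_{(j+1)}-F_{(j)})\|_q$ obey $u_j(t)\le C_T\int_0^tu_{j-1}$. They are therefore summable on every $[0,T]$.

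Thus $E_j$ converges to an admissible $E$. By (15) again, $F_{(j)}$ converges to the solution $F$ of (10) for this field. Hence $E=\mathcal E[\bar F]$ for all $t\ge0$. We fix this pair from now on.

**Removing the truncation.** Put $Y(t)=\|wf(t)\|_\infty$, and suppose that
$$Y(t)\le\delta/(1+t)\quad\text{on }[0,T].\tag{18}$$
Then $\bar F=F_+$, so $DF=Q_+(\bar F,\bar F)\ge0$ wherever $F\le0$. The data are nonnegative, so $F\ge0$ and $\bar F=F$. Therefore $F$ solves (1) on $[0,T]$. By (15) and (16), it is the only solution.

Whether or not (18) holds,
$$D(F-\mu)=Q(\bar F-\mu,\bar F)+Q(\mu,\bar F-\mu)+E\cdot v\,\mu .$$
The right side is at most $C\min(Y,\delta)\sqrt\mu/w$ in absolute value, and $w$ decreases in $t$. Gronwall's lemma gives
$$Y(t)\le Ce^{C(t-s)}\Big(Y(s)+\sup_{[s,t]}\|wg\|_\infty\Big).\tag{19}$$
In particular (18) holds for $T\le c\log(1/\varepsilon)$ when $\varepsilon$ is small.

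## 6. Decay and end of the proof

Put $e_\lambda(t)=e^{\lambda(1+t)^\rho}$, so that $e_\lambda(t)\le e^{\lambda(t-s)}e_\lambda(s)$. Write $Y_*=\sup_{[0,T]}e_\lambda Y$.

**Proposition 10.** *There are $\delta,C_*>0$ and $\lambda\in(0,\lambda_0)$, independent of $T$, such that (18) and zero flux on $[0,T]$ imply $Y_*\le C_*\mathfrak m$.*

*Proof.* **Step 1: from $L^2$ to $L^\infty$.** This is the double iteration of [G10]. Take $\lambda\le\frac12\min(\lambda_0,\nu_0)$. The function $H=F-\mu$ solves
$$(D+\nu)H=Q_+(\mu,H)+Q(H,\mu)+Q(H,H)+E\cdot v\,\mu .$$
By Lemmas 2 and 4, $h=w|f|$ satisfies
$$h(t,z)\le\frac{CR_*}{e_\lambda(t)}+C\int_{t_-}^te^{-\nu_0(t-s)}(k*h)(s,Z(s))\,ds,\tag{20}$$
where $R_*=\mathfrak m+\delta Y_*+\sup e_\lambda\|E\|_\infty$. Hence $Y_*\le CR_*+C\sup e_\lambda\|k*h\|_\infty$.

Insert (20) into $k*h$. Apart from $CR_*/e_\lambda(t)$, this leaves
$$C\int k(v-u)\int_{t_-}^te^{-\nu_0(t-s)}\int k(V(s)-u_1)\,h(s,X(s),u_1)\,du_1\,ds\,du,$$
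where the trajectory passes through $(t,x,u)$. Restrict to $1/N\le t-s\le N$, and replace $k$ by $\min(k,N)\mathbf 1_{|y|\le N}$. The error is $o(1)Y_*/e_\lambda(t)$ as $N\to\infty$.

In what remains, Lemma 4 bounds all velocities by $CN$. If $\sqrt\delta N^2\le1$, then (6) and (17) show that $u\mapsto X(s)$ is injective with Jacobian at least $(2N)^{-3}$. So the remaining integral is at most $C_N\int_{(t-N)_+}^t\|f(s)\|_2\,ds$.

Finally $\|E\|_\infty\le C\|\varrho\|_4\le CY^{1/2}\|f\|_2^{1/2}$. Choosing $N$ large and then $\delta$ small gives
$$Y_*\le C\mathfrak m+C\sup_{[0,T]}e_\lambda\|f\|_2.\tag{21}$$

**Step 2: decay in $L^2$.** Unmarked norms are now $L^2$ norms. The equation is
$$Df+Lf=E\cdot v\sqrt\mu+\tfrac12E\cdot v\,f+\mu^{-1/2}Q(H,H).$$
In each identity below, the nonlinear terms contribute $O(Y^3)$. This includes $E\cdot\nabla_vf$, after integration by parts. Write
$$Pf=(\pi_0+\pi_1\cdot v+\pi_2|v|^2)\sqrt\mu,\qquad f^\perp=f-Pf,\qquad\mathcal D=(Lf,f)+\|f\|^2_{L^2(\gamma_+\cup\gamma_-)}.$$

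The current $j=\int v\sqrt\mu f\,dv$ satisfies $\partial_t\varrho+\operatorname{div}j=0$ and $j\cdot n=0$. Hence $\int_\Omega\varrho=0$, and $-\partial_tE$ is the orthogonal projection of $j$ onto gradients. Testing with $f$ gives
$$\tfrac d{dt}\big(\|f\|^2+\|E\|^2\big)+\mathcal D\le2\|g\|^2_{L^2(\gamma_-)}+CY^3.\tag{22}$$

Next test with $E\cdot v\sqrt\mu$, as in [CKL]. We have $\operatorname{div}E=\varrho$, $\|E\|_{H^1}\le C\|\varrho\|$ and $\|\partial_tE\|\le\|j\|\le C\|\pi_1\|$. Also
$$\int v\otimes v\sqrt\mu\,Pf\,dv=\Big(\varrho+2\pi_2\int\mu\Big)\mathrm{Id}.$$
The boundary term and the $f^\perp$ term are $O(\|\varrho\|\mathcal D^{1/2})$. The term $\|E\|^2\int\mu$ has the favourable sign. Thus
$$\|\varrho\|^2\le2\tfrac d{dt}\textstyle\int E\cdot j+C\big(\|\pi_1\|^2+\|\pi_2\|^2+\mathcal D+Y^3\big).\tag{23}$$

The last multiplier adapts the $x\cdot v$ weight of [DD]. Given $K\ge1$, choose a smooth radial $\Theta(v)$, equal to $0$ near $0$ and to $1$ near infinity, with
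$$\textstyle\int\Theta\mu=0,\qquad\int|v|^2\Theta\mu=3,\qquad\int|v|^4\Theta\mu=K .$$
Put $\psi=(x\cdot v)\Theta/|v|^2$. Then $\psi$ and $\nabla_v\psi$ are bounded, $v\cdot\nabla_x\psi=\Theta$, and
$$\int\Theta(Pf)^2dv=6\pi_0\pi_2+|\pi_1|^2+K\pi_2^2,\qquad\int\psi\,Pf\,E\cdot v\sqrt\mu\,dv=(x\cdot E)\,\pi_2 .$$
By (C), $\iint\Theta(f^\perp)^2\ge\|f^\perp\|^2-C_K\mathcal D$. Testing with $2\psi f$ therefore gives
$$\|f^\perp\|^2+\|\pi_1\|^2+K\|\pi_2\|^2\le\tfrac d{dt}\textstyle\iint\psi f^2+C\|\pi_2\|\|f\|+C_K\big(\mathcal D+\mathcal D^{1/2}\|f\|+Y^3\big),$$
with $C$ independent of $K$.

Add a small multiple of (23), and then take $K$ large. This yields $\|f\|^2\le I'+C(\mathcal D+Y^3)$ for a functional $I$ with $|I|\le C\|f\|^2$. For large $K'$, the quantity $\mathcal H=K'(\|f\|^2+\|E\|^2)-I$ is comparable to $\|f\|^2$. By (22),
$$\mathcal H'+c\mathcal H\le C\big(\|g\|^2_{L^2(\gamma_-)}+Y^3\big).$$
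For $\lambda\le c/4$ we obtain $\sup e_\lambda\|f\|\le C\mathfrak m+C\sqrt\delta\,Y_*$. Insert this into (21) and take $\delta$ small. ∎

**Proof of Theorem 1.** Suppose $e_\lambda Y\le C_*\mathfrak m$ on $[0,i]$ for an integer $i<T$. This holds for $i=0$ after enlarging $C_*$. By (19), $e_\lambda Y\le C'\mathfrak m$ on $[0,\min(i+1,T)]$, with $C'$ independent of $i$.

Choose $\varepsilon_0$ so that $2C'\varepsilon_0(1+t)\le\delta e_\lambda(t)$ for all $t\ge0$. Then (18) holds on the longer interval. So $F$ is the unique solution of (1) there, and (Z$_T$) applies. Proposition 10 restores the constant $C_*$. Induction gives existence, uniqueness, positivity, neutrality and (2).

Under (18) we have $w_{\vartheta/4}|\nabla f|\le Cw_{-\vartheta/4}U$, so Proposition 9 gives (3). In particular the equation holds almost everywhere.

For (4) and (5), use $U\le Ce^{Ct}(A+\mathcal R)$. The term $A$ is controlled by (11). For (4), bound $\mathcal R$ using Lemma 6(e) and Proposition 9 with $s=0$, noting that $t(1+1/t)^\beta\le1+t$. For (5), use $\alpha\le C\langle v\rangle$ and take $s=\beta$, which is allowed because $\beta<\sigma$.

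The last sentence of the theorem follows from (19). ∎

## Appendix. The unrestricted form of (5) is false

This appendix is not used in the proof of Theorem 1.

**Proposition 11.** *Let $\Omega$ be the unit ball, $3<p<6$ and $\gamma\le-2-3/p$. For every small $\varepsilon$ there are $T>0$ and data satisfying (H1)–(H3) and (Z$_T$), with $f_0=0$ and with $\mathfrak m$ and $\sup_t\|w_\vartheta\nabla g\|_\infty$ arbitrarily small, such that*
$$\alpha^\beta\nabla_xf(T)\notin L^p(\Omega\times\{|v|\le1\}).$$

*Proof.* Here $\sigma=3+\gamma<\frac12$. Fix $\bar p>6/\sigma$ and $\bar\beta\in(1-2/\bar p,\,1-1/\bar p)$. We apply Proposition 9 with these exponents.

**Step 1: data with zero flux.** Take smooth radial functions $\chi_0,\chi_1\ge0$. Let $\chi_0$ be supported in $\{|v|<1\}$ and equal to $1$ near $0$. Let $\chi_1$ be supported in $\{1<|v|<2\}$ and have incoming flux $1$. On $[0,T]$ set
$$G=\mu+t\chi_0+m(t)\chi_1,\qquad m\in\mathcal K=\{m:\ m(0)=0,\ \|m'\|_{L^{\bar p}(0,T)}\le1\}.$$
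Continue $G$ by reflection to $[T,2T]$, and by $\mu$ afterwards.

For small $T$ the data are as small as required, and Section 5 gives a solution on $[0,T]$. It is rotation invariant by uniqueness. So $E=0$ on $\partial\Omega$, and $J(t)=\int_{n\cdot v>0}(F-\mu)\,n\cdot v\,dv$ does not depend on $x$. Zero flux means $m=J-c_0t$, where $c_0$ is the incoming flux of $\chi_0$.

Differentiate (12) in $t$ on $\gamma_+$. Compared with differentiation in $z$, this costs a factor $\langle v\rangle$. Hölder's inequality and (9) give
$$\|J'\|_{\bar p}^{\bar p}\le C\int_0^T\!\!\int_{\gamma_+}\mathfrak b^{\bar\beta\bar p}\Big(A+\int_{t_-}^tW|\nabla S|\,ds\Big)^{\bar p}|n\cdot v|\,dS\,dv\,dt .$$
By (T) and Hölder's inequality in $s$, the integral term contributes $O(T^{\bar p})$. The part of $A$ with $t_{\rm b}>t$ contributes $O(T)$.

The rest is bounded by the integral in (11), restricted to particles that enter and leave within time $T$. Such particles have $|n\cdot v|\le CT\langle v\rangle^2$. Hence $\|J'\|_{\bar p}\to0$ as $T\to0$, uniformly on $\mathcal K$. Also $J(0)=0$ by (19).

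For small $T$, the map $m\mapsto J-c_0t$ thus sends the compact convex set $\mathcal K\subset C[0,T]$ into itself. It is continuous by (15) and (16). Schauder's theorem gives a fixed point.

**Step 2: the leading singularity.** Fix a small $\eta$, and let $T\ll\eta$. Suppose $|u|\le\eta$, $1-|x|\le\eta$, and $\zeta\in\mathbb R^6$ is within $\eta$ of $(x,0)$. At the entry point $\partial_tG=1$, and $S=o(1)$ as $T\to0$. By Proposition 9, $\int_{t_-}^t|\nabla S|\le C(TA+\mathcal R)$. So (12) and (13) give
$$\partial_\zeta F(t,x,u)=h+O(1+\mathcal R),\qquad h\ge\tfrac12\,\mathbf 1_{t_{\rm b}<t}/\alpha_{\rm b}.\tag{24}$$
Apply Lemma 7 once more to the bound on $\mathcal R$, with $s=3\sigma/4$ both times. This gives
$$\|\mathfrak b^{\bar\beta-3\sigma/2}\,k*\mathcal R\|_{\bar p}\le C.\tag{25}$$

**Step 3: gain exceeds loss.** Put $K_Fh=Q_+(F,h)+Q_+(h,F)-Q_-(h,F)$ and $a_0=\int b_0\,d\omega$. If $h\ge0$ is supported in $\{|u|\le\eta\}$ and $|v|\le\eta$, then
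$$K_Fh(v)\ge\frac{a_0}2\int|y|^\gamma h(v+y)\,dy.\tag{26}$$
To prove this, fix $\eta_0\gg\eta$ with $0.98\le F\le1.01$ for velocities below $2\eta_0$. Restrict the gain terms to $|u-v|<\eta_0$. On this set, the image of $|u-v|^\gamma b_0\,du\,d\omega$ under $y=v'-v$ is radial, with density
$$|y|^\gamma\int b_0|\cos\theta|^{-\sigma}\,\mathbf 1_{|y|<\eta_0|\cos\theta|}\,d\omega\ge0.9\,a_0|y|^\gamma\qquad(|y|\le2\eta).$$
The same holds for $y=u'-v$, with $\sin\theta$ in place of $\cos\theta$. The loss kernel is at most $1.01\,a_0|y|^\gamma$. This proves (26).

**Step 4: divergence.** Put $d=(1-|x|^2)/2$ and
$$B_r=\{r<d<2r,\ |x\cdot v|<r,\ |v|<\sqrt r\},\qquad|B_r|\approx r^3 .$$
Along trajectories, $d'=-X\cdot V$, $d''=-|V|^2-X\cdot E$ and $|E|\le2d$. Since $T+\varepsilon$ is small, a trajectory through $(T,z)$ with $z\in B_r$ keeps $d\approx r$, $|X\cdot V|\le2r$ and $|V|\le2\sqrt r$ on $[-\varepsilon,T]$. Hence $\alpha(T)=1$ on $B_r$.

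Let $\zeta(s)=\nabla Z(s;T,z)(x,0)$ and $H_s(u)=\partial_{\zeta(s)}F(s,X(s),u)$. Differentiating (12) shows that $\Psi(s)=H_s(V(s))$ solves
$$\Psi'+Q_-(F,1)\Psi=K_FH_s(V(s)),\qquad\Psi(0)=O(1).$$

For $s\ge T/2$ consider the ball $|u-V(s)+NrX(s)|\le r$, where $N$ is a large multiple of $1/T$. For small $r$, these velocities have $d'\approx Nr$ and $d''=O(r)$. So $t_{\rm b}<s$ and $\alpha_{\rm b}\le CNr$. By (24) and (26), the part $h\mathbf 1_{|u|\le\eta}$ of $H_s$ contributes at least $c_Tr^{2+\gamma}$ to $K_FH_s$. For $s<T/2$ its contribution is nonnegative.

The rest of $H_s$ contributes at most
$$C\Big(1+k*\mathcal R+\int e^{-c|u|^2}U\,du\Big).$$
On these trajectories $\mathfrak b\ge cr$. By (25), (9) and Hölder's inequality, the mean of this error over $B_r$ is at most $Cr^{-\bar\beta+3\sigma/2-3/\bar p}$. This is $o(r^{2+\gamma})$ because $\bar\beta<1$ and $\bar p>6/\sigma$.

Thus $\Psi(T)=x\cdot\nabla_xF(T)$ has mean at least $cr^{2+\gamma}$ on $B_r$, and
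$$\int_{B_r}|\alpha^\beta\nabla_xF(T)|^p\ge c\,r^{(2+\gamma)p+3}\ge c .$$
Summing over small dyadic $r$ proves the proposition. ∎
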